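\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Open problem}

\DeclareMathOperator{\birth}{\tilde{b}}
\DeclareMathOperator{\outcome}{o}
\DeclareMathOperator{\EL}{L}
\DeclareMathOperator{\ER}{R}
\newcommand{\U}{\mathcal{U}}

\begin{document}

\title{Mis\`ere invertibility without simplest forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
    Davies and Yadav proved that, in every mis\`ere universe, the inverse of
    an invertible game is its conjugate. Their argument rests on Siegel's
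    theory of simplest forms, and they asked whether that theory can be
    avoided. We give a short proof straight from the definition of a universe,
    using no simplest forms, no tombstones, and no comparison theorem. The
    same argument characterises the invertible elements.
\end{abstract}

\section{Introduction}

In normal play, every game is cancelled by its conjugate. In restricted
mis\`ere play, a game may have no inverse, or it may have an inverse that is
not its conjugate, as Milley found in \textsc{partizan kayles}
\cite{milley:partizan}. A set of games in which the second of these never
happens is said to have the \emph{conjugate property}, and Milley and Renault
asked which sets have it \cite[\S7]{milley.renault:restricted}.

The natural candidates are the (absolute) \emph{universes} of Larsson,
Nowakowski, and Santos \cite{lns:absolute}. For the dicot and dead-ending
universes, the conjugate property is due to Larsson, Milley, Nowakowski,
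Renault, and Santos \cite[Theorems 25 and 27]{lmnrs:reversibility}. The
invertible elements of these two universes were described by Fisher,
Nowakowski, and Santos \cite{fns:invertible} and by Milley and Renault
\cite{milley.renault:invertible}, respectively. Davies and Yadav then
established the conjugate property, and characterised the invertible elements,
for all universes at once \cite[Theorems 3.7 and 3.8]{davies.yadav}.

Theirs is the only proof of the general theorem that we know of, and it stands
on a good deal of theory due to Siegel \cite[\S5]{siegel:on}. Games are first
enlarged to \emph{augmented forms}, which may carry markers called
\emph{tombstones}. The comparison theorem of \cite[Theorem 4]{lns:absolute} is
extended to these forms, and three reductions are shown to lead to a unique
simplest form. Since that form may lie outside the universe, a theory of
expansions is needed before it can be added to both sides of an inequality.
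With all this in place, Davies and Yadav match the options of a game with
those of its inverse by a technique of Ettinger's \cite{ettinger:topics}: they
build a sequence of inequalities, prove by induction that half of them are
strict, and sum around a cycle. They close by asking for proofs of their two
theorems that avoid simplest forms \cite[Open problem 6.1]{davies.yadav}.

We give such proofs here. The outline is still that of Davies and Yadav: match
up options, apply induction, and treat separately the case where a game
behaves like an end for both players. But we never alter a game and never
leave the universe, so none of the theory above is needed. Its place is taken
by one minimal choice, which shows that a player only ever needs certain
\emph{essential} options (Lemma~\ref{lem:win}). The cycle argument is replaced
by the single line \eqref{eq:sandwich}.

In Section~\ref{sec:prelims}, we fix notation and construct some test games.
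In Section~\ref{sec:invertibility}, we prove the conjugate property
(Theorem~\ref{thm:conjugate}) and the characterisation
(Theorem~\ref{thm:characterisation}). These two sections assume no outside
results. Section~\ref{sec:final} has some closing comments, and
Appendix~\ref{app:simplest} checks that our characterisation agrees with the
one that Davies and Yadav phrase in terms of simplest forms.

\section{Preliminaries}
\label{sec:prelims}

Our notation is that of \cite{siegel:combinatorial}. Games are short, and play
is mis\`ere: a player with no move on their turn wins. A \emph{Left end} is a
game with no Left options, and similarly for Right. We count $G$ among its own
subpositions, write $\birth(G)$ for the height of its game tree, and write
$\overline{G}$ for its \emph{conjugate}, in which the players exchange roles.

A \emph{universe} is a non-empty set of games that is closed under sums,
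conjugates, and options, and that contains $\{\mathscr{G}\mid\mathscr{H}\}$
whenever $\mathscr{G}$ and $\mathscr{H}$ are finite, non-empty subsets of it
(\emph{dicotic closure}). In particular, it contains $0$ and $*=\{0\mid0\}$.
We fix a universe $\U$; until the appendix, \emph{all games belong to $\U$}.

Write $\outcome(G)\leq\outcome(H)$ if, for each choice of starting player,
Left wins $H$ whenever she wins $G$. Write $G\leq H$ if
$\outcome(G+X)\leq\outcome(H+X)$ for all $X\in\U$, and $G\equiv H$ if $G\leq
H\leq G$. (We omit the customary subscript $\U$.) Since $\U$ is closed under
sums and conjugates, the preorder $\leq$ is preserved by addition and reversed
by conjugation. As $G+\overline{G}$ is its own conjugate, it follows that
\begin{equation}
    \label{eq:symmetric}
    G+\overline{G}\leq0\quad\text{implies}\quad G+\overline{G}\equiv0.
\end{equation}
Conjugation also gives each statement below a \emph{dual}, in which the
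players are exchanged and the inequalities reversed.

A game $G$ is \emph{invertible} if $G+H\equiv0$ for some $H\in\U$. As in any
commutative monoid, such an $H$ is unique up to equivalence. Following
\cite[Definition 2.3]{siegel:on}, we call $G$ \emph{Left strong} if Left wins
$G+X$ going first for every Left end $X\in\U$, and we define \emph{Right
strong} dually.

We will use Siegel's \emph{adjoint} $G^\circ$ \cite{siegel:misere}. This is
the game $\{(G^R)^\circ\mid(G^L)^\circ\}$, except that a side that would be
empty is given the single option $0$. It lies in $\U$ by dicotic closure, and
\emph{the second player wins $G+G^\circ$}. Indeed, the first player has a
move. If it is to one of the added options $0$, then the second player has no
move and wins. Any other move can be answered by a move to $G'+(G')^\circ$,
for some option $G'$ of $G$, and induction applies.

The next lemma is also standard (cf.\ \cite{siegel:misere,lns:absolute}).

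\begin{lemma}
    \label{lem:witness}
    If $P\not\leq0$, then there is a game $X_P$ such that Left, going second,
    wins $P+X_P$ but loses $X_P$.
\end{lemma}

\begin{proof}
    For some game $Y$ and some starting player, Left wins $P+Y$ but loses $Y$.
    If the starting player is Right, take $X_P=Y$. Otherwise, take
    \[
        X_P=\{0,(P^R)^\circ\mid Y\},
    \]
    where $P^R$ ranges over the Right options of $P$. Right wins $X_P$ by
    moving to $Y$. On $P+X_P$, he must move either to $P+Y$, which Left wins,
    or to some $P^R+X_P$, which Left wins by moving to $P^R+(P^R)^\circ$.
\end{proof}

\section{Invertibility}
\label{sec:invertibility}

We begin by naming the parts of a game that matter when it is played in a sum.

\begin{definition}
    \label{def:essential}
    A game $A$ is a \emph{Left candidate} of $G$ if
    \begin{enumerate}[label=(\roman*)]
        \item
            $A$ is a Left option of a subposition $G'$ of $G$ with $G'\leq G$;
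            and
        \item
            no Right option $A^R$ of $A$ satisfies $A^R\leq G$.
    \end{enumerate}
    We write $\EL(G)$ for the set of maximal Left candidates; that is, those
    $A$ for which every Left candidate $A'\geq A$ satisfies $A'\equiv A$. We
    call $G$ \emph{Left anchored} if $G\geq E$ for some Left end $E\in\U$.

    Dually, $\ER(G)$ consists of the conjugates of the members of
    $\EL(\overline{G})$, and $G$ is \emph{Right anchored} if $\overline{G}$ is
    Left anchored. The members of $\EL(G)\cup\ER(G)$ are the \emph{essential
    options} of $G$.
\end{definition}

An essential option need not be an option of $G$, but it is always a proper
subposition. There are only finitely many Left candidates, so each is bounded
above by a member of $\EL(G)$. The definition is modelled on the bypassing of
reversible options, and being anchored does the job of a tombstone in
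\cite{siegel:on}.

\begin{lemma}
    \label{lem:win}
    Left wins $G+H+X$ going first if and only if at least one of the following
    holds:
    \begin{enumerate}[label=(\alph*)]
        \item
            going second, she wins some $G+H+X^L$;
        \item
            going second, she wins $A+H+X$ for some $A\in\EL(G)$, or $G+A+X$
            for some $A\in\EL(H)$;
        \item
            $X$ is a Left end, and both $G$ and $H$ are Left anchored.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Clearly (a) is sufficient. So is (b): if, say, $A$ is a Left option of
    $G'\leq G$, then Left wins $G'+H+X$ going first, and hence also $G+H+X$.
    And so is (c), since $G+H+X$ is then bounded below by a Left end.

    Conversely, suppose that Left wins $G+H+X$ going first. Choose
    subpositions $G'\leq G$ of $G$ and $H'\leq H$ of $H$ such that she wins
    $G'+H'+X$ going first, with $\birth(G')+\birth(H')$ as small as possible.
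    If $G'+H'+X$ is a Left end, then (c) holds. If she has a winning move in
    $X$, then (a) holds. Otherwise, without loss of generality, she has a
    winning move to $A+H'+X$, where $A$ is a Left option of $G'$. She then
    wins every $A^R+H'+X$ going first, so minimality rules out $A^R\leq G$.
    Thus $A$ is a Left candidate of $G$. Replacing $A$ by a member of $\EL(G)$
    above it, and $H'$ by $H$, gives (b).
\end{proof}

Since $0$ is Left anchored and $\EL(0)$ is empty, the lemma also applies to a
sum $G+X$, with all mention of $H$ deleted.

We can now match the essential options of a game with those of its inverse.
This is our counterpart of \cite[Lemma 3.6]{davies.yadav}. The test game $T$
in the proof is adapted from the `downlinking' construction of
\cite{siegel:misere,lns:absolute}.

\begin{lemma}
    \label{lem:match}
    If $G+H\equiv0$ and $A\in\EL(G)$, then $A+B\equiv0$ for some $B\in\ER(H)$.
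\end{lemma}

\begin{proof}
    We first claim that $A+B\leq0$ for some $B\in\ER(H)$. Suppose not, and let
    $P$ range over the finitely many games of the form $A+B$, with
    $B\in\ER(H)$, or of the form $A^R+H$. Then $P\not\leq0$ in every case,
    because adding $G$ to $A^R+H\leq0$ would give $A^R\leq G$. Using
    Lemma~\ref{lem:witness}, put
    \[
        W=(A+H)^\circ+*\qquad\text{and}\qquad T=\{0,X_P\mid W\}.
    \]
    Going first, Left loses $T$, and so she also loses $G+H+T$. By
    Lemma~\ref{lem:win}, Right therefore wins $A+H+T$ going first. Apply the
    dual of that lemma to $H+X$, where $X=A+T$ is not a Right end. It says
    that Right, going second, wins either $A+H+W$ or some $P+T$. But Left wins
    the former by playing on $*$, and the latter by moving to $P+X_P$. This
    contradiction proves the claim.

    Take $B\in\ER(H)$ with $A+B\leq0$. The dual of the claim, with $G$ and $H$
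    exchanged, gives some $A'\in\EL(G)$ with $B+A'\geq0$. Hence
    \begin{equation}
        \label{eq:sandwich}
        A\leq A+B+A'\leq A'.
    \end{equation}
    Since $A$ is maximal, we have $A\equiv A'$, and so $A+B\equiv0$.
\end{proof}

Our last lemma is the mirror strategy, played with essential options.

\begin{lemma}
    \label{lem:mirror}
    If $G+\overline{G}$ is Left strong, and $A+\overline{A}\equiv0$ for every
    essential option $A$ of $G$, then $G+\overline{G}\equiv0$.
\end{lemma}

\begin{proof}
    By \eqref{eq:symmetric}, it is enough to prove that
    $\outcome(G+\overline{G}+X)\leq\outcome(X)$ for all $X$. We induct on
    $\birth(X)$.

    Suppose that Right wins $X$ going first. If $X$ is a Right end, then he
    wins $G+\overline{G}+X$ going first because $G+\overline{G}$, being its
    own conjugate, is Right strong. Otherwise, his winning move on $X$ also
    wins $G+\overline{G}+X$, by induction.

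    Suppose that Left wins $G+\overline{G}+X$ going first, and apply
    Lemma~\ref{lem:win}. In case (a) she wins $X$ going first by induction,
    and in case (c) she does so because $X$ is a Left end. In case (b), as the
    hypotheses are symmetric in $G$ and $\overline{G}$, we may assume that she
    wins $A+\overline{G}+X$ going second, where $A\in\EL(G)$. Since
    $\overline{A}\in\ER(\overline{G})$, the dual of Lemma~\ref{lem:win} shows
    that Right cannot win $A+\overline{A}+X$ going second. As
    $A+\overline{A}\equiv0$, Left wins $X$ going first.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.7]{davies.yadav}}]
    \label{thm:conjugate}
    If $\U$ is a universe and $G,H\in\U$ satisfy $G+H\equiv0$, then
    $H\equiv\overline{G}$.
\end{theorem}

\begin{proof}
    Write $K=\overline{H}$. We must show that $G+\overline{K}\equiv0$ implies
    $G\equiv K$, and we induct on $\birth(G)+\birth(K)$. Conjugating the
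    hypothesis gives $K+\overline{G}\equiv0$, so $G$ and $K$ play symmetric
    roles. By uniqueness of inverses, it suffices to prove that
    $G+\overline{G}\equiv0$.

    If $A\in\EL(G)$, then Lemma~\ref{lem:match} gives some $C\in\EL(K)$ with
    $A+\overline{C}\equiv0$. By induction $A\equiv C$, and so also
    $A+\overline{A}\equiv0$. Exchanging $G$ with $K$, and Left with Right, we
    see that $\EL(G)$ and $\EL(K)$ agree up to equivalence, that $\ER(G)$ and
    $\ER(K)$ do too, and that $A+\overline{A}\equiv0$ for every $A$ in these
    four sets.

    Suppose first that one of $G$ and $K$, say $G$, is both Left and Right
    anchored. Then $G$ and $\overline{G}$ are Left anchored, so
    $G+\overline{G}$ is Left strong by Lemma~\ref{lem:win}(c), and
    Lemma~\ref{lem:mirror} finishes the proof.

    Otherwise, each of $G$ and $K$ falls under exactly one entry of the list
    \[
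        \text{only Right anchored,}\qquad
        \text{not anchored,}\qquad
        \text{only Left anchored,}
    \]
    and we may assume that $G$ comes no later than $K$. Thus $K$ is Left
    anchored if $G$ is, and $G$ is Right anchored if $K$ is. We show that
    $\outcome(G+X)\leq\outcome(K+X)$ by induction on $\birth(X)$. If Left wins
    $G+X$ going first, then whichever condition of Lemma~\ref{lem:win} holds
    for $G+X$ also holds for $K+X$: (a) by induction, (b) because the
    essential options agree, and (c) by our choice of order. So she wins $K+X$
    going first. Dually, if Right wins $K+X$ going first, then he wins $G+X$
    going first. Hence $G\leq K$, which gives
    $G+\overline{G}\leq K+\overline{G}\equiv0$, and we are done by
    \eqref{eq:symmetric}.
\end{proof}

The description of the invertible elements now follows at once.

\begin{theorem}[{cf.\ \cite[Theorem 3.8]{davies.yadav}}]
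    \label{thm:characterisation}
    A game $G$ in a universe $\U$ is invertible if and only if
    $G+\overline{G}$ is Left strong and all essential options of $G$ are
    invertible.
\end{theorem}

\begin{proof}
    If $G$ is invertible, then so are its essential options, by
    Lemma~\ref{lem:match} and its dual. Also, $G+\overline{G}$ is equivalent
    to $0$ by Theorem~\ref{thm:conjugate}, and is therefore Left strong. For
    the converse, apply Theorem~\ref{thm:conjugate} to each essential option,
    and then apply Lemma~\ref{lem:mirror}.
\end{proof}

\section{Final remarks}
\label{sec:final}

Davies and Yadav identify reversibility through ends as the obstacle to a
proof without simplest forms. It is an obstacle when one tries to
\emph{remove} a reversible option, since the result must be an equivalent game
in the same universe. Lemma~\ref{lem:win} removes nothing, and all that
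remains of the difficulty is its condition (c).

We used dicotic closure only to build the test games behind
Lemma~\ref{lem:match}. So a set of games that is closed under sums,
conjugates, and options has the conjugate property as soon as it satisfies
that lemma. This suggests a way to approach sets that are not universes.

\begin{problem}
    Which sets of games closed under sums, conjugates, and options satisfy
    Lemma~\ref{lem:match}, when games are compared modulo the set itself?
\end{problem}

\appendix

\section{Essential options and simplest forms}
\label{app:simplest}

The statement of \cite[Theorem 3.8]{davies.yadav} differs from our
Theorem~\ref{thm:characterisation} in two ways: it refers to the options of
the simplest form of $G$, and it lets $G$ range over Siegel's set $\hat{\U}$
of augmented forms. We recover that statement here. Nothing above depends on
this appendix.

We need the following facts from \cite[\S5]{siegel:on}, in which `option'
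never refers to a tombstone.
\begin{enumerate}[label=(S\arabic*)]
    \item
        Let $P\leq Q$ be augmented forms. For each $P^L$, either $P^L\leq Q^L$
        for some $Q^L$, or $P^{LR}\leq Q$ for some $P^{LR}$. For each $Q^R$,
        either $P^R\leq Q^R$ for some $P^R$, or $P\leq Q^{RL}$ for some
        $Q^{RL}$ \cite[Theorem 5.5]{siegel:on}.
    \item
        The simplest form of $G$ is equivalent to $G$ and depends only on its
        equivalence class. It has no dominated or reversible options, and its
        options are themselves in simplest form.
    \item
        The set $\hat{\U}$ is closed under conjugation, and it contains the
        games of $\U$ and their simplest forms. Each of its members is
        equivalent to a game in $\U$, and $\equiv$ respects addition on
        $\hat{\U}$ \cite[Lemma 5.21 and Theorem 5.23]{siegel:on}.
\end{enumerate}

\begin{proposition}
    \label{prop:translate}
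    If $S$ is the simplest form of $G\in\U$, then, up to equivalence, the Left
    options of $S$ are the members of $\EL(G)$, and its Right options are the
    members of $\ER(G)$.
\end{proposition}

\begin{proof}
    Let $A$ be a Left candidate of $G$, arising as a Left option of $G'\leq
    G$. Then $G'\leq S$, and no $A^R$ satisfies $A^R\leq S$, so (S1) gives
    $A\leq S^L$ for some $S^L$.

    Conversely, fix $S^L$. As it is not reversible, applying (S1) to $S\leq G$
    gives some $G^L\geq S^L$. We may therefore choose $A\geq S^L$ satisfying
    Definition~\ref{def:essential}(i), with $\birth(A)$ as small as possible.
    If $A^R\leq G$ for some $A^R$, then (S1) gives either $S^{LR}\leq A^R\leq
    S$ or $S^L\leq A^{RL}$. The first makes $S^L$ reversible, and the second
    contradicts the choice of $A$. So $A$ is a Left candidate.

    Each Left candidate of $G$ is thus bounded above by a Left option of $S$,
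    and vice versa, so the two sets have the same maximal elements up to
    equivalence. Every $S^L$ is maximal, since none is dominated. The
    statement for Right is dual.
\end{proof}

Now let $G\in\hat{\U}$ have simplest form $S$, and choose $G_0\in\U$ with
$G_0\equiv G$. By (S2) and Proposition~\ref{prop:translate}, the options of
$S$ are the simplest forms of the essential options of $G_0$, and so they lie
in $\hat{\U}$. By (S3), invertibility in $\hat{\U}$ depends only on the
equivalence class, and $G+\overline{G}\equiv G_0+\overline{G_0}$. Applying
Theorem~\ref{thm:characterisation} to $G_0$, we find that $G$ is invertible
exactly when $G+\overline{G}$ is Left strong and all options of $S$ are
invertible. This is \cite[Theorem 3.8]{davies.yadav}. In the same way,
Theorem~\ref{thm:conjugate} gives $G+\overline{G}\equiv0$ for every invertible
$G\in\hat{\U}$.

\end{document}
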